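\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calG}{\mathcal{G}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dir}{dir}

\title{Cubical Projective Spaces and the Generalized Lower Bound Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, for every odd $k\geq 3$, a cubical complex homeomorphic to $\RP^{2k-1}$ whose cubical $h$-vector is not unimodal. This shows that the cubical generalized lower bound conjecture fails for rational homology spheres, already for a five-dimensional PL manifold. In contrast, every triangulation of the same manifold satisfies the simplicial generalized lower bound inequalities. We show that the failure can be arbitrarily large in a fixed dimension, and that the cubical analogue of the generalized lower bound theorem for manifolds is false over every field. The conjecture for polytopes and spheres remains open. If it holds for spheres, then our examples are asymptotically extremal among cubical projective spaces.
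\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The linear inequalities satisfied by the face numbers of a triangulated manifold depend remarkably little on its topology. Let $\Delta$ be a triangulation of a closed connected manifold of dimension $d-1$, with $h$-vector $(h_0,\ldots,h_d)$, and write $g_k=h_k-h_{k-1}$. We call $\Delta$ a \emph{rational homology sphere} if it has the rational homology of $S^{d-1}$. The following statements are known.
\begin{enumerate}
\item \textit{(Symmetry)} If $\Delta$ is a rational homology sphere, then $h_k=h_{d-k}$.
\item \textit{(Lower bounds for spheres)} If $\Delta$ is a sphere, then $g_k\geq 0$ for $1\leq k\leq d/2$.
\item \textit{(Lower bounds for manifolds)} For every $\Delta$ and $1\leq k\leq d/2$,
\[
g_k\geq \binom{d+1}{k}\sum_{j=1}^{k-1}(-1)^{k-1-j}\beta_j(\Delta;\bbF_2).
\]
\item \textit{(Torsion does no harm)} If $\Delta$ is a rational homology sphere, then the alternating sum in (3) is nonnegative by the universal coefficient theorem. Hence $g_k\geq0$ for $1\leq k\leq d/2$, and the $h$-vector is unimodal.
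\end{enumerate}
Statement (2) is due to Stanley \cite{Stanley} for polytopes, and to Adiprasito \cite{Adiprasito} and Papadakis--Petrotou \cite{PP} in general. Statement (3) follows by combining the Lefschetz theorem behind (2) with work of Novik--Swartz \cite{NS} and Murai--Nevo \cite{MN}.

It is natural to ask how much of this picture survives when simplices are replaced by cubes. In \cite{Adin}, Adin attaches a \emph{cubical $h$-vector} $(h^c_0,\ldots,h^c_d)$ to each cubical complex of dimension $d-1$, and proves the analogue of (1). Set $g_k^c=h_k^c-h_{k-1}^c$. The analogue of (2) is the \emph{cubical generalized lower bound conjecture}, which asserts that
\begin{equation}\label{eq:glb}
g_k^c\geq 0\qquad\text{for }1\leq k\leq d/2.
\end{equation}
Adin raised it for cubical polytopes, and it is studied for cubical spheres in \cite{BBC,Klee}. One has to exclude $d=2$, since the boundary of a triangle is a one-dimensional cubical complex with $g_1^c=-1$.

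In this paper, we show that the cubical analogues of (3) and (4) are both false. The triangle is the quotient of a hexagon by the antipodal map, and from this point of view it is the first member of an infinite family.

\begin{thmA}[Theorem \ref{thm:main}]
For every odd $k\geq 3$, there is a cubical complex $X_k$, PL homeomorphic to $\RP^{2k-1}$, such that
\[
g_k^c(X_k)=-\sum_{j=0}^{k-1}\binom{2k}{j}.
\]
In particular, $h^c_{k-1}(X_k)>h^c_k(X_k)<h^c_{k+1}(X_k)$.
\end{thmA}

For instance, $\RP^5$ has a cubical structure with $g_3^c=-22$. Our cubical complexes satisfy the usual intersection property: every cube is embedded, and two cubes meet in a common face or not at all. The manifold $\RP^{2k-1}$ has the homology of a sphere over every field of characteristic different from $2$. Over these fields, the face poset of $X_k$ is therefore a Gorenstein* lattice, once a least and a greatest element are adjoined.

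The failure cannot be repaired by an additive constant.

\begin{thmB}[Theorem \ref{thm:sums}]
For every odd $k\geq 3$, the number $g_k^c$ is unbounded below on cubical PL manifolds of dimension $2k-1$ that are rational homology spheres.
\end{thmB}

Nor does the analogue of (3) hold for some other choice of coefficients. Products of two boundaries of cubes determine what such an analogue has to be.

\begin{thmC}[Theorem \ref{thm:betti}]
Let $k\geq 3$ be odd, let $d=2k$, and let $\bbF$ be any field. The inequality
\begin{equation}\label{eq:betti}
g_k^c(K)\geq 2^d\sum_{j=1}^{k-1}(-1)^{k-1-j}\beta_j(K;\bbF)
\end{equation}
holds with equality for $K=\partial[0,1]^{j+1}\times\partial[0,1]^{d-j}$, where $1\leq j\leq k-1$. It fails by arbitrarily large amounts for closed, connected, orientable cubical PL manifolds of dimension $d-1$.
\end{thmC}

The construction starts from the boundary $Z$ of a $2k$-dimensional zonotope with $2k+1$ generators in general position. The quotient of $Z$ by the antipodal map has the value of $g_k^c$ given in Theorem A, but it lacks the intersection property. Antipodal vertices of $Z$ differ in $2k+1$ directions, so every failure of this property involves a cube of dimension at least $k+1$. We separate all such cubes from their neighbors by inserting collars. In a manifold of dimension $2k-1$ these cubes have codimension at most $k-2$, and we show that in this range the collars do not change $g_k^c$.

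We do not settle \eqref{eq:glb} for polytopes or for spheres. Our results show that a proof for spheres must use more than being a PL manifold with the rational homology of a sphere. Moreover, \eqref{eq:glb} for spheres would imply $g_k^c\geq-2^{2k-1}$ for every cubical $\RP^{2k-1}$. Theorem A attains this bound up to a factor $1-O(k^{-1/2})$; see Proposition \ref{prop:cover}.

\subsection{Relationship to Previous Work}

The inequality $g_1^c\geq 0$ was proved for polytopes by Blind and Blind \cite{BB}, and for pseudomanifolds of dimension at least two by Klee \cite{Klee}. Klee also proves \eqref{eq:glb} for cubical $4$-spheres and for some special families in higher dimensions. The case $k=2$ goes back to Jockusch \cite{Jockusch}. Babson, Billera and Chan \cite{BBC} show that the inequalities \eqref{eq:glb}, if true, are the best possible linear inequalities for cubical spheres. Adin, Kalmanovich and Nevo \cite{AKN} prove the same for cubical polytopes. We know of no earlier cubical rational homology sphere of dimension greater than one that violates \eqref{eq:glb}.

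In the simplicial setting, statement (4) has an open extension to rational homology spheres whose links are only required to be rational homology spheres. Such complexes need not have the weak Lefschetz property in characteristic zero \cite{Links}. That is a failure of the algebraic statement, and we know of no simplicial example with a negative $g$-number. Theorem A gives a failure of the numerical inequality itself, on a manifold.

The collar operation in Section \ref{sec:pillow} is not new. It is known as \emph{pillowing} in hexahedral meshing \cite{MT}. It includes Jockusch's capping operation \cite{Jockusch} and is a form of the fissuring used in \cite{BBC}. Our contribution is to use it to restore the intersection property of a quotient without changing $g_k^c$, and to find a quotient for which this value is negative.

\section{Preliminaries}

\subsection{Cubical Complexes}

A \emph{cubical complex} is a finite regular cell complex in which every closed cell is combinatorially a cube, and the intersection of two closed cells is empty or a closed cell. We call the closed cells \emph{faces}, and we do not count the empty set as a face. We write $|K|$ for the underlying space of $K$.

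Most of our complexes are subcomplexes of a box $I_1\times\cdots\times I_N$, where the $I_j$ are closed intervals. A face is then a product $C=C_1\times\cdots\times C_N$, where each $C_j$ is either $I_j$ or one of its endpoints. We write
\[
\dir(C)=\{j\mid C_j=I_j\}.
\]
A face is determined by $\dir(C)$ and any one of its vertices. The \emph{link} of a vertex $v$ is the simplicial complex $\lk_K(v)=\{\dir(C)\mid v\in C\in K\}$.

We use the following standard facts from PL topology, for which we refer to \cite[Chapter 2]{RS}.
\begin{enumerate}[(P1)]
\item A cubical complex $B$ is a PL manifold of dimension $d-1$ if and only if each vertex link is a PL sphere or ball of dimension $d-2$. A face $C$ containing $v$ lies in $\partial B$ if and only if $\lk_B(v)$ is a ball and $\dir(C)$ is a possibly empty face of its boundary.
\item The closed star of a nonempty face $\rho$ of a simplicial PL sphere is a PL ball of the same dimension. Its boundary consists of the faces of the star that do not contain $\rho$.
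\item If $M$ is a compact PL manifold, then there is a PL homeomorphism
\[
(\partial M\times[0,1])\cup(M\times\{1\})\longrightarrow M
\]
sending $(x,0)$ to $x$ for all $x\in\partial M$. This is a consequence of the collar theorem.
\end{enumerate}

\subsection{The Cubical $h$-Vector}

Let $K$ be a cubical complex of dimension $d-1$ with $f_j$ faces of dimension $j$.

\begin{defn}[\cite{Adin}]
Define the numbers $h_j^{sc}$ by
\[
\sum_{j=0}^{d-1}h_j^{sc}z^j=\sum_{j=0}^{d-1}f_j(2z)^j(1-z)^{d-1-j}.
\]
The \emph{cubical $h$-vector} of $K$ is given by $h_0^c=2^{d-1}$ and $h_j^c+h_{j+1}^c=h_j^{sc}$ for $0\leq j\leq d-1$. We set $g_k^c=h_k^c-h_{k-1}^c$ for $1\leq k\leq d$.
\end{defn}

Adin \cite{Adin} proves that $h_j^c=h_{d-j}^c$ whenever $K$ is Eulerian. In particular, this holds for every closed manifold of odd dimension.

It is convenient to work with power series. For any finite set $\mathcal{A}$ of cubes, put
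\[
R_{\mathcal A}(z)=\sum_{C\in\mathcal A}w^{\dim C},\qquad\text{where } w=\frac{2z}{1-z}.
\]
Observe that $1+w=\frac{1+z}{1-z}$ and $2+w=\frac{2}{1-z}$. We write $[z^j]$ for the coefficient of $z^j$.

\begin{lemma}\label{lem:formula}
If $K$ has dimension $d-1$ and $1\leq k\leq d$, then
\[
g_k^c(K)=(-1)^k2^d+[z^{k-1}]\,\frac{(1-z)^d}{1+z}R_K(z).
\]
\end{lemma}

\begin{proof}
Let $H(z)=\sum_j h_j^cz^j$. The definition says that
\[
(1+z)H(z)\equiv 2^{d-1}+z(1-z)^{d-1}R_K(z)\pmod{z^{d+1}}.
\]
Multiply by $\frac{1-z}{1+z}$ and take the coefficient of $z^k$, using $[z^k]\frac{1-z}{1+z}=2(-1)^k$.
\end{proof}

\begin{exmp}\label{ex:five}
For a five-dimensional complex, Lemma \ref{lem:formula} gives
\[
g_3^c=22f_0-12f_1+4f_2-64.
\]
The boundary of the $6$-cube has $(f_0,f_1,f_2)=(64,192,240)$, and hence $g_3^c=0$.
\end{exmp}

\subsection{Quotients by Involutions}

We say that two vertices are \emph{cofacial} if some face contains both. Every vertex is cofacial with itself.

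\begin{lemma}\label[lemma]{lem:quotient}
Let $K$ be a subcomplex of a box, and let $\tau$ be an affine involution of the box that preserves $K$. Suppose there are no vertices $u,v$ of $K$ such that $u$ is cofacial with both $v$ and $\tau v$. Then $\tau$ acts freely on $|K|$, and the images of the faces of $K$ form a cubical complex $K/\tau$.
\end{lemma}

\begin{proof}
We claim that a face $C$ cannot meet both a face $C'$ and its image $\tau C'$. Otherwise, choose vertices $u\in C\cap C'$ and $v\in C\cap\tau C'$. Then $u,v\in C$ and $u,\tau v\in C'$, contrary to the hypothesis.

Taking $C'=C$ shows that $C\cap\tau C=\varnothing$. Thus the action is free, and the quotient map is injective on each face. For arbitrary $C$ and $C'$, the intersection of their images is the image of $(C\cap C')\cup(C\cap\tau C')$. One of these two sets is empty, so the intersection is empty or the image of a face.
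\end{proof}

\begin{lemma}\label{lem:cover}
Let $S\to X$ be a double cover of cubical complexes of dimension $d-1$. Then, for $1\leq k\leq d$,
\[
g_k^c(X)=\tfrac12\,g_k^c(S)+(-1)^k2^{d-1}.
\]
\end{lemma}

\begin{proof}
We have $R_S=2R_X$. Now apply Lemma \ref{lem:formula} to both complexes.
\end{proof}

\section{Fundamentals of Pillowing}\label{sec:pillow}

Throughout this section, fix $k\geq2$ and $d=2k$. Let $K$ be a subcomplex of a box $Q$, and assume that $K$ is a closed PL manifold of dimension $d-1$.

\subsection{Admissible Sets of Faces}

\begin{defn}
A set $U$ of faces of $K$ is \emph{admissible} if the following holds for every vertex $v$ that lies in a member of $U$. There is a face $\rho_v\in\lk_K(v)$ with $|\rho_v|\geq k+1$ such that, for all faces $C$ of $K$ containing $v$,
\[
C\in U\iff \rho_v\subseteq\dir(C).
\]
The \emph{closure} of $U$ is the subcomplex $B$ consisting of all faces of members of $U$.
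\end{defn}

Every member of an admissible set $U$ has dimension at least $k+1$. Every face that contains a member of $U$ also belongs to $U$, so $K\setminus U$ and $B\setminus U$ are subcomplexes.

\begin{lemma}\label{lem:closure}
Let $U$ be admissible with closure $B$. For each vertex $v$ of $B$, the link $\lk_B(v)$ is the closed star of $\rho_v$ in $\lk_K(v)$. Moreover, $B$ is a PL manifold of dimension $d-1$ with $\partial B=B\setminus U$.
\end{lemma}

\begin{proof}
A face $C$ containing $v$ lies in $B$ if and only if it is contained in a face $C'$ of $K$ with $\rho_v\subseteq\dir(C')$. This proves the first statement. By (P2), $\lk_B(v)$ is a PL ball of dimension $d-2$, whose boundary consists of its faces not containing $\rho_v$. The second statement now follows from (P1).
\end{proof}

\subsection{The Pillowing Operation}

For a set $\mathcal A$ of faces and a face $E$ of $[0,1]$, we write $\mathcal A\times E=\{C\times E\mid C\in\mathcal A\}$.

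\begin{defn}
Let $U$ be admissible with closure $B$. The \emph{pillowing} of $K$ along $U$ is the subcomplex
\[
K^U=\big((K\setminus U)\times\{0\}\big)\ \sqcup\ \big(\partial B\times[0,1]\big)\ \sqcup\ \big(B\times\{1\}\big)
\]
of the box $Q\times[0,1]$.
\end{defn}

In other words, we lift $B$ to height one and join it to the rest of $K$ by a collar. By Lemma \ref{lem:closure} and (P3), $K^U$ is PL homeomorphic to $K$. The next proposition is the reason for the condition $|\rho_v|\geq k+1$.

\begin{prop}\label{prop:pillow}
If $U$ is admissible, then $g_k^c(K^U)=g_k^c(K)$.
\end{prop}

\begin{proof}
The series $R_U$ is divisible by $z^{k+1}$. Therefore
\[
R_{K^U}=(R_K-R_U)+w(R_B-R_U)+R_B\equiv R_K+\frac{1+z}{1-z}R_B\pmod{z^{k+1}}.
\]
By Lemma \ref{lem:formula},
\begin{equation}\label{eq:change}
g_k^c(K^U)-g_k^c(K)=[z^{k-1}]\,(1-z)^{d-1}R_B(z).
\end{equation}
A $j$-dimensional cube has $2^j$ vertices, so
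\[
R_B(z)=\sum_{v}\ \sum_{\sigma\in\lk_B(v)}\left(\frac{z}{1-z}\right)^{|\sigma|},
\]
where $v$ ranges over the vertices of $B$. Let $L_v$ be the link of $\rho_v$ in $\lk_K(v)$. By Lemma \ref{lem:closure}, each face of $\lk_B(v)$ is uniquely the union of a subset of $\rho_v$ and a face of $L_v$. Summing over the subsets of $\rho_v$ gives a factor $(1-z)^{-|\rho_v|}$. Hence
\[
(1-z)^{d-1}R_B(z)=\sum_v\ \sum_{\sigma\in L_v}z^{|\sigma|}(1-z)^{d-1-|\rho_v|-|\sigma|}.
\]
All exponents are nonnegative, since faces of $K$ have dimension at most $d-1$. Each summand is thus a polynomial of degree
\[
d-1-|\rho_v|\leq(2k-1)-(k+1)=k-2.
\]
It follows that the right side of \eqref{eq:change} vanishes.
\end{proof}

\begin{exmp}
Let $k=3$, and let $U$ consist of one $5$-dimensional cube. Pillowing along $U$ adds $32$ vertices, $112$ edges and $160$ squares. By Example \ref{ex:five}, $g_3^c$ changes by $22\cdot32-12\cdot112+4\cdot160=0$.
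\end{exmp}

\section{Cubical Projective Spaces}

Throughout this section, $k\geq3$ is odd, $d=2k$ and $n=2k+1$.

\subsection{A Zonotopal Sphere}

\begin{defn}
Let $Z$ be the subcomplex of $[-1,1]^n$ consisting of the faces $C$ such that $C_i=\{1\}$ for some $i$ and $C_j=\{-1\}$ for some $j$.
\end{defn}

\begin{lemma}\label{lem:zonotope}
The complex $Z$ is isomorphic to the boundary complex of a centrally symmetric $d$-polytope, by a linear map commuting with $x\mapsto-x$. Moreover, $g_k^c(Z)=\binom{2k}{k}$.
\end{lemma}

\begin{proof}
Let $P$ be the image of $[-1,1]^n$ under the projection along $(1,\ldots,1)$. The linear functionals on the target are the vectors $\xi\in\mathbb R^n$ with $\sum_j\xi_j=0$. Thus the preimages in the cube of the proper faces of $P$ are the faces on which a nonzero such $\xi$ is maximized. These are exactly the faces of $Z$. The projection is injective on each of them, since each has a constant coordinate. It therefore restricts to an isomorphism $Z\to\partial P$.

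For $0\leq j\leq n-1$, the complex $Z$ has $\binom nj(2^{n-j}-2)$ faces of dimension $j$. Hence
\[
R_Z=(2+w)^n-2(1+w)^n+w^n=\frac{2^n-2(1+z)^n+(2z)^n}{(1-z)^n}.
\]
Since $n=d+1$ and $k-1$ is even, Lemma \ref{lem:formula} gives
\[
g_k^c(Z)=-2^d+[z^{k-1}]\left(\frac{2^{d+1}}{1-z^2}-\frac{2(1+z)^d}{1-z}\right)
=2^d-2\sum_{j=0}^{k-1}\binom dj=\binom{2k}{k}.\qedhere
\]
\end{proof}

\begin{exmp}
For $k=3$, the sphere $Z$ has $(f_0,f_1,f_2)=(126,434,630)$ and $g_3^c=20$. Its antipodal quotient has $(f_0,f_1,f_2)=(63,217,315)$, and the expression in Example \ref{ex:five} equals $-22$. However, this quotient is not a cubical complex. Write faces as words, with $*$ for $[-1,1]$, and take
\[
C=(*,*,*,+,+,-,-),\qquad C'=(+,+,-,*,*,*,*).
\]
Then $C$ meets both $C'$ and $-C'$, and the images of $C$ and $C'$ intersect in two vertices.
\end{exmp}

\subsection{Separating the Large Faces}

Let $\calG$ be the set of $(k+1)$-dimensional faces of $Z$. A face of $Z$ cannot contain two antipodal points, since it would then contain the center of the cube. In particular,
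\begin{equation}\label{eq:disjoint}
\text{no face of $Z$ contains both $G$ and $-G$, for any } G\in\calG.
\end{equation}
We write $\pi$ for the projection from any box $[-1,1]^n\times[0,1]^N$ to $[-1,1]^n$.

\begin{lemma}\label{lem:admissible}
Let $K\subset[-1,1]^n\times[0,1]^N$ be a subcomplex that is a closed PL manifold of dimension $d-1$, and let $G\in\calG$. Then
\[
U_G(K)=\{C\in K\mid G\subseteq\pi(C)\}
\]
is admissible.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of a member of $U_G(K)$, and set $\rho_v=\{j\leq n\mid G_j\neq\{v_j\}\}$. This set contains $\dir(G)$, so $|\rho_v|\geq k+1$. Let $C$ be a face containing $v$, and let $j\leq n$. If $j\notin\rho_v$, then $G_j\subseteq C_j$ automatically. If $j\in\rho_v$, then $G_j\subseteq C_j$ if and only if $C_j=[-1,1]$. Hence $C\in U_G(K)$ if and only if $\rho_v\subseteq\dir(C)$. At least one such $C$ exists, so $\rho_v\in\lk_K(v)$.
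\end{proof}

We now pillow once for each $G\in\calG$. Write points of $[-1,1]^n\times[0,1]^{\calG}$ as $(x,y)$, with $y=(y_G)_{G\in\calG}$, and define
\[
\tau(x,y)=\big(-x,(y_{-G})_{G\in\calG}\big).
\]

\begin{prop}\label{prop:sphere}
There is a $\tau$-invariant subcomplex $S$ of $[-1,1]^n\times[0,1]^{\calG}$ with the following properties.
\begin{enumerate}[(a)]
\item There is a PL homeomorphism $|S|\to|Z|$ that carries $\tau$ to $x\mapsto-x$.
\item We have $g_k^c(S)=\binom{2k}{k}$.
\item If $C\in S$, then $\pi(C)\in Z$.
\item If $C\in S$, $G\in\calG$ and $G\subseteq\pi(C)$, then $y_G=1$ on all of $C$.
\item If $C\in S$ and $G\in\calG$, then $y_G=0$ on all of $C$, or $y_{-G}=0$ on all of $C$.
\end{enumerate}
\end{prop}

\begin{proof}
We start with $Z$ and add the coordinates one pair $\{G,-G\}$ at a time. At each stage we maintain $\tau$-invariance and (a)--(c), as well as (d) and (e) for the coordinates added so far. For $Z$ itself, this holds by Lemma \ref{lem:zonotope}.

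Let $K$ be the current complex, and let $\{G,-G\}$ be the next pair. Put $U^\pm=U_{\pm G}(K)$, and let $B^\pm$ be the closure of $U^\pm$. By (c) and \eqref{eq:disjoint}, the sets $U^+$ and $U^-$ are disjoint. Both are closed under passing to larger faces, so
\begin{equation}\label{eq:closures}
B^+\cap U^-=B^-\cap U^+=\varnothing.
\end{equation}
First pillow $K$ along $U^+$, and call the new coordinate $y_G$. By \eqref{eq:closures}, we have $U_{-G}(K^{U^+})=U^-\times\{0\}$, with closure $B^-\times\{0\}$. Next pillow along this set, and call the new coordinate $y_{-G}$. Both steps are allowed by Lemma \ref{lem:admissible}. The result is
\begin{align*}
K'={}&\big((K\setminus(U^+\cup U^-))\times\{0\}\times\{0\}\big)\\
&\sqcup\big(\partial B^+\times[0,1]\times\{0\}\big)\sqcup\big(B^+\times\{1\}\times\{0\}\big)\\
&\sqcup\big(\partial B^-\times\{0\}\times[0,1]\big)\sqcup\big(B^-\times\{0\}\times\{1\}\big).
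\end{align*}
The involution of $K$ exchanges $U^+$ and $U^-$, so $K'$ is $\tau$-invariant.

For (a), use (P3) to choose a PL homeomorphism $\varphi$ from the union of the cubes in the second line onto $|B^+|$, with $\varphi(p,0,0)=p$ for $p\in|\partial B^+|$. Use $\tau\varphi\tau$ on the third line, and $(p,0,0)\mapsto p$ on the first. These maps agree on overlaps. The complement of $|K\setminus(U^+\cup U^-)|$ in $|K|$ is the disjoint union of the interiors of $|B^+|$ and $|B^-|$. The three maps therefore glue to an equivariant PL homeomorphism $|K'|\to|K|$.

Property (b) follows from two applications of Proposition \ref{prop:pillow}. Every face of $K'$ projects to a face of $K$. This gives (c), as well as (d) and (e) for the old coordinates. Property (e) for the new pair is visible in the formula for $K'$. Finally, by \eqref{eq:closures} and $\partial B^+=B^+\setminus U^+$, a member of $U^+$ occurs in that formula only in the term $B^+\times\{1\}\times\{0\}$. This proves (d) for $G$, and the argument for $-G$ is the same.
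\end{proof}

\subsection{The Quotient}

\begin{lemma}\label{lem:far}
There are no vertices $u,v$ of $S$ such that $u$ is cofacial with both $v$ and $\tau v$.
\end{lemma}

\begin{proof}
Suppose that $u,v\in C$ and $u,\tau v\in C'$ for faces $C,C'$ of $S$. In each of its $2k+1$ coordinates, $\pi(u)$ differs from exactly one of $\pi(v)$ and $\pi(\tau v)=-\pi(v)$. After exchanging $(v,C)$ with $(\tau v,C')$ if necessary, we may assume that $\pi(u)$ and $\pi(v)$ differ in at least $k+1$ coordinates.

By Proposition \ref{prop:sphere}(c), $\pi(C)$ is then a face of $Z$ of dimension at least $k+1$, so it contains some $G\in\calG$. By part (d), $y_G(u)=y_G(v)=1$. Hence $y_{-G}(\tau v)=1$. Thus $C'$ contains a point with $y_G=1$ and a point with $y_{-G}=1$, which contradicts part (e).
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
The quotient $X_k=S/\tau$ is a cubical complex PL homeomorphic to $\RP^{2k-1}$, and
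\[
g_k^c(X_k)=\frac12\binom{2k}{k}-2^{2k-1}=-\sum_{j=0}^{k-1}\binom{2k}{j}.
\]
In particular, $h^c_{k-1}(X_k)>h^c_k(X_k)<h^c_{k+1}(X_k)$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:quotient} and \ref{lem:far}, $X_k$ is a cubical complex. By Proposition \ref{prop:sphere}(a) and Lemma \ref{lem:zonotope}, it is PL homeomorphic to the antipodal quotient of the boundary of a centrally symmetric $2k$-polytope, which is $\RP^{2k-1}$. The value of $g_k^c$ follows from Proposition \ref{prop:sphere}(b) and Lemma \ref{lem:cover}, since $k$ is odd. The last statement follows from the symmetry $h^c_{k-1}=h^c_{k+1}$.
\end{proof}

\begin{rem}
There is no slack in the dimension $k+1$. Lemma \ref{lem:far} requires us to pillow along all faces of this dimension, and the degree bound in Proposition \ref{prop:pillow} allows nothing smaller. For $k=1$ there is nothing to pillow: $Z$ is a hexagon, and the formula of Theorem \ref{thm:main} gives $g_1^c=-1$ for the triangle.
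\end{rem}

The conjecture for spheres limits how far Theorem \ref{thm:main} could be improved.

\begin{prop}\label{prop:cover}
Suppose that $g_k^c\geq0$ for all cubical spheres of dimension $2k-1$. Then every cubical complex $X$ homeomorphic to $\RP^{2k-1}$ satisfies $g_k^c(X)\geq-2^{2k-1}$. On the other hand,
\[
g_k^c(X_k)=-2^{2k-1}\big(1-O(k^{-1/2})\big).
\]
\end{prop}

\begin{proof}
The faces of $X$ lift to its universal cover, which is a sphere. Two lifted faces meet in at most one lift of the intersection of their images, so the cover is a cubical complex. The bound now follows from Lemma \ref{lem:cover}. The estimate follows from Theorem \ref{thm:main} and $\binom{2k}{k}=O(4^kk^{-1/2})$.
\end{proof}

\section{Connected Sums and Betti Numbers}

We keep the assumptions that $k\geq3$ is odd and $d=2k$. Let $K$ and $L$ be closed connected cubical PL manifolds of dimension $d-1$. Form $K\#L$ by identifying a facet of $K$ with a facet of $L$ through an isomorphism of cubes, and then deleting the interior of this facet. A remaining face of $K$ and a remaining face of $L$ meet in the intersection of two proper faces of the deleted cube. Hence $K\#L$ is a cubical complex, and its underlying space is a connected sum of $|K|$ and $|L|$.

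\begin{lemma}\label{lem:additive}
We have $g_k^c(K\#L)=g_k^c(K)+g_k^c(L)$.
\end{lemma}

\begin{proof}
Counting faces gives $R_{K\#L}=R_K+R_L-(2+w)^{d-1}-w^{d-1}$. The last term does not affect the coefficient in Lemma \ref{lem:formula}, since $d-1\geq k$. For the third term,
\[
[z^{k-1}]\,\frac{(1-z)^d}{1+z}(2+w)^{d-1}=2^{d-1}[z^{k-1}]\,\frac{1-z}{1+z}=2^d.
\]
Therefore $g_k^c(K\#L)+2^d=(g_k^c(K)+2^d)+(g_k^c(L)+2^d)-2^d$.
\end{proof}

Let $X_{k,r}$ be a connected sum of $r$ copies of $X_k$.

\begin{thm}\label{thm:sums}
The cubical PL manifold $X_{k,r}$ has the homology of $S^{2k-1}$ over every field of characteristic different from $2$, and
\[
g_k^c(X_{k,r})=-r\sum_{j=0}^{k-1}\binom{2k}{j}.
\]
\end{thm}

\begin{proof}
Over such a field $\RP^{2k-1}$ has the homology of a sphere, and this property is preserved by connected sums. The formula follows from Theorem \ref{thm:main} and Lemma \ref{lem:additive}.
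\end{proof}

\begin{thm}\label{thm:betti}
Let $\bbF$ be any field. Equality holds in \eqref{eq:betti} for
\[
T_j=\partial[0,1]^{j+1}\times\partial[0,1]^{d-j},\qquad 1\leq j\leq k-1.
\]
For $K=X_{k,r}$, the right side of \eqref{eq:betti} is zero, while the left side tends to $-\infty$ as $r\to\infty$.
\end{thm}

\begin{proof}
We have $R_{\partial[0,1]^m}=(2+w)^m-w^m=2^m(1-z^m)/(1-z)^m$, and $R$ is multiplicative under products. Since $d-j>k-1$, Lemma \ref{lem:formula} gives
\[
g_k^c(T_j)=-2^d+2^{d+1}[z^{k-1}]\,\frac{1-z^{j+1}}{1-z^2}.
\]
If $j$ is even, then the coefficient is $1$. If $j$ is odd, then $j+1\leq k-1$ and the coefficient is $0$. Thus $g_k^c(T_j)=(-1)^j2^d$. The space $|T_j|$ is $S^j\times S^{d-1-j}$ with $d-1-j\geq k$, so its only nonzero Betti number in degrees $1,\ldots,k-1$ is $\beta_j=1$. As $k-1$ is even, equality holds in \eqref{eq:betti}.

For $1\leq j\leq k-1$, the Betti number $\beta_j(X_{k,r};\bbF)$ equals $r$ if $\bbF$ has characteristic $2$, and equals $0$ otherwise. The alternating sum in \eqref{eq:betti} has an even number of terms, so it vanishes in both cases. Now apply Theorem \ref{thm:sums}.
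\end{proof}

In particular, over any field, no lower bound for $g_k^c$ that is a linear form in $\beta_1,\ldots,\beta_{k-1}$ can be both valid for all closed orientable cubical manifolds of dimension $d-1$ and sharp on all the products $T_j$.

\section{Further Directions}

We close with some questions suggested by the construction. Our examples have $2$-torsion in their homology. Their graphs also contain odd cycles, because a path of length $2k+1$ between antipodal vertices of $Z$ survives every pillowing. Neither feature occurs in a cubical sphere of dimension at least two.

\begin{question}
Does \eqref{eq:glb} hold for cubical manifolds of dimension at least two that have the $\bbF_2$-homology of a sphere? Does it hold for rational homology spheres with bipartite graphs?
\end{question}

The argument needs $k$ to be odd, for the sign in Lemma \ref{lem:cover}. It needs $d=2k$, so that Proposition \ref{prop:pillow} and Lemma \ref{lem:far} apply to the same faces.

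\begin{question}
Can a cubical rational homology sphere of dimension $d-1$ have $g_k^c<0$ for an even $k\leq d/2$, or for some $k<d/2$?
\end{question}

Finally, Proposition \ref{prop:cover} leaves a small gap already in dimension five.

\begin{problem}
Determine the infimum of $g_3^c$ over all cubical complexes homeomorphic to $\RP^5$. It is at most $-22$, and any value below $-32$ would disprove the cubical generalized lower bound conjecture for $S^5$.
\end{problem}

\end{document}
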